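\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbf K}
\newcommand{\U}{\mathbf U}
\newcommand{\Sc}{\mathbf S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\Kc}{\dot{\mathbf K}^{\mathfrak c}_n}
\newcommand{\Uc}{\dot{\mathbf U}^{\mathfrak c}_n}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thrm}{Theorem}

\title[Cells and positivity]{Cells and positivity for the coideal algebras of affine flag varieties}
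\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the two-sided cells and their asymptotic rings for the idempotented coideal subalgebra $\Uc$ of quantum affine $\mathfrak{sl}_n$ attached to affine flag varieties of type $C$. The answer is given in terms of nilpotent orbits of odd orthogonal groups. As an application, we show that the stabilization algebra $\Kc$, the corresponding coideal subalgebra of quantum affine $\mathfrak{gl}_n$, has a basis with positive structure constants and a categorification. The asymptotic rings of $\Kc$ are those of $\Uc$ tensored with the stable representation ring of the symplectic groups.
\end{abstract}

\maketitle

\section*{Introduction}

The Schur algebras of $n$-step affine flag varieties of type $C$ have two limits as the rank grows. The algebra $\Uc$ is built from their Chevalley generators \cite{FLLLW}. The larger algebra $\Kc$ is built from the whole Schur algebras, in \cite{FLLLW} and, through an explicit multiplication formula, by Fan and Li \cite{FL}. In this article we determine the cell structure of $\Uc$. We then use it to construct a positive basis of $\Kc$, and we find the cells of that basis too.

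\subsection{Overview}
Lusztig \cite{Lu95} described the cells of modified quantum groups of finite type and conjectured a description in affine type at level zero. McGerty \cite{Mc03} proved the conjecture for quantum affine $\mathfrak{sl}_n$ by passing to the limit in affine Schur algebras, and Beck and Nakajima \cite{BN04} proved it in general. Cui, Luo and Wang \cite{CLW} developed cells for all affine Schur algebras, with a cell theory for $\imath$quantum groups of finite and affine type AIII as a stated aim. The finite type was studied by Cui \cite{Cui}. To our knowledge the affine type has remained open.

A second problem concerns positivity. The canonical basis of $\Uc$ has positive structure constants \cite{FLLLW}. The canonical basis of $\Kc$ is obtained by the procedure of \cite{BLM90}, which already loses positivity in finite type \cite{LW18}. There one can repair this by using the canonical basis of $\mathfrak{sl}$ type, because the Chevalley generators generate the Schur algebras. In affine type they do not, and the periodic matrices are missed. Likewise the categorifications in \cite{BSWW, BWW} concern algebras generated by Chevalley generators. Categorifications of the stabilization algebras are anticipated in \cite{FL}.

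\subsection{Main results}
Let $n=2r+2$ with $r\ge0$. The algebra $\Kc$ is a direct sum of subalgebras indexed by a rank $d\in\Z$, and $\Uc$ is a direct sum indexed by $d$ modulo $n$. We fix $d$ and denote the summands by $\K$ and $\U$.

Let $\cP$ be the set of partitions $\nu$ such that all parts are less than $n$, every even part has even multiplicity, and $|\nu|\equiv 2d+1 \pmod{2n}$. Let $F_\nu$ be the reductive centralizer in $\SO_{|\nu|}(\C)$ of a nilpotent element of Jordan type $\nu$. The asymptotic ring of a two-sided cell is formed from the leading coefficients of the structure constants; see Section~\ref{sec:statement}.

\begin{thrm}[Theorem~\ref{thm:U}]
The two-sided cells of $\U$ are parametrized by $\cP$. The asymptotic ring of the cell attached to $\nu$ is isomorphic, as a based ring, to $K_{F_\nu}(Y_\nu\times Y_\nu)$ for a finite $F_\nu$-set $Y_\nu$ of centrally extended points. Its left cells correspond to the $F_\nu$-orbits in $Y_\nu$.
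\end{thrm}

The orbits in $Y_\nu$ are among those attached to affine Weyl groups by Bezrukavnikov and Ostrik \cite{BO04}, which Xie \cite{Xie} has recently classified.

For even $p$, let $\{A\}_p$ be the intersection cohomology basis element indexed by the matrix $A+pI$ in the Schur algebra of rank $d+pn/2$. We say that a statement holds for \emph{sufficiently divisible} $p$ if it holds for all positive multiples of some positive even integer.

\begin{thrm}[Theorem~\ref{thm:pos}, Corollary~\ref{cor:cat}]
For any matrices $A$ and $B$, the expansion of $\{A\}_p\{B\}_p$ in the elements $\{C\}_p$ is the same for all sufficiently divisible $p$. Its coefficients, which lie in $\N[v,v^{-1}]$, are the structure constants of a bar-invariant basis $(b_A)$ of the integral form of $\K$. This form is the Grothendieck ring of a graded $2$-category whose indecomposable $1$-morphisms, up to shift, give the $b_A$.
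\end{thrm}

\begin{thrm}[Theorem~\ref{thm:K}]
The two-sided cells of $\K$ for the basis $(b_A)$ are parametrized by $\cP$. The asymptotic ring of the cell attached to $\nu$ is
\[
K_{F_\nu}(Y_\nu\times Y_\nu)\otimes R(\Sp_\infty),
\]
where $R(\Sp_\infty)$ is the stable representation ring of the symplectic groups.
\end{thrm}

Like McGerty, we start from Schur algebras of large rank. We have no explicit description of their cells in terms of matrices, and we use the Langlands dual group instead. The nilpotent orbits which matter have many Jordan blocks of size $n$, so their centralizers have a large factor $\Sp_m$. The key point is that a basis element is aperiodic exactly when $\Sp_m$ acts trivially on the associated vector bundle. Thus the representations of $\Sp_m$ account for the difference between $\K$ and $\U$.

We do not treat the variants of types $\jmath\imath$, $\imath\jmath$ and $\imath\imath$ in \cite{FL}. We do not know whether ``sufficiently divisible'' can be replaced by ``large and even''. Our $2$-category is an ultraproduct, and we give no presentation of it.

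\subsection{The organization}
Section~\ref{sec:rec} lists the known results that we use. Section~\ref{sec:gen} shows that the stabilization is a trivial family in its extra parameter. Section~\ref{sec:U} determines the cells of $\U$. Section~\ref{sec:K} constructs the positive basis of $\K$ and determines its cells.

\tableofcontents

\section{Recollections}\label{sec:rec}

Throughout, $p$ is even, and \emph{bounded} means bounded independently of $p$ as $p\to\infty$. A basis element \emph{occurs} in an expression if its coefficient is nonzero.

\subsection{Lattice chains and matrices}
We consider chains $L=(L_i)_{i\in\Z}$ of lattices in a symplectic space $\mathbb V$ over $\mathbb F_q((\varepsilon))$, with
\[
L_i\subseteq L_{i+1},\qquad \varepsilon L_{i+n}=L_i,\qquad L_i^{\#}=L_{-i-1},
\]
where $\#$ denotes the dual lattice. Dimensions of quotients of lattices are taken over $\mathbb F_q$. The relative position of $(L,L')$ is the matrix with entries $\dim (L_i\cap L'_j)/(L_{i-1}\cap L'_j+L_i\cap L'_{j-1})$.

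Let $\Xi$ be the set of integer matrices $A=(a_{ij})_{i,j\in\Z}$, with finitely many nonzero entries in each row, such that
\[
a_{ij}=a_{-i,-j}=a_{i+n,j+n},\quad a_{ij}\ge0\ \ (i\ne j),\quad \sum_{i=1}^n\sum_j a_{ij}=2d,
\]
and $a_{00},a_{r+1,r+1}$ are even. The vectors $\ro(A)$ and $\co(A)$ of row and column sums are called \emph{weights}. The matrix $A$ is \emph{aperiodic} if for every $k>0$ some $a_{i,i+k}$ is zero.

Put $d_p=d+pn/2$. Let $\Sc_p$ be the convolution algebra over $\Q(v)$, $v^2=q$, on pairs of chains with $\dim\mathbb V=2d_p$. It has a standard basis $[A]_p$ and a canonical basis $\{A\}_p$, indexed by those $A\in\Xi$ for which $A+pI$ is nonnegative. Here $[A]_p$ is $v^{-d_{A+pI}}$ times the characteristic function of the position $A+pI$, and
\[
2d_A=\sum_{1\le i\le n,\ i\ge k,\ j<l}a_{ij}a_{kl}+\sum_{i\ge0>j}a_{ij}+\sum_{i\ge r+1>j}a_{ij}.
\]
Write $B\le A$ if the weights agree and $\sum_{k\le i,l\ge j}b_{kl}\le\sum_{k\le i,l\ge j}a_{kl}$ for all $i<j$. Then $\{A\}_p$ is the only bar-invariant element of $[A]_p+\sum_{B<A}v^{-1}\Q[v^{-1}][B]_p$. Its coefficients lie in $\N[v^{-1}]$, and the structure constants $h_{A,B}^C$ of the canonical basis lie in $\N[v^{\pm1}]$.

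We define the \emph{degree} of $A$ by
\[
\delta(A)=\sum_{i=1}^n\sum_{j>i}(j-i)a_{ij}.
\]
It equals $\sum_{i=1}^n\dim L_i/(L_i\cap L'_i)$ for a pair in position $A+pI$. Hence it is subadditive on products, and it is monotone for $\le$. Only finitely many matrices have given weights and given degree. The formula for $d_A$ gives
\begin{equation}\label{eq:d}
d_{A+pI}=d_A+p\,\delta(A).
\end{equation}
The matrices of degree $0$ give the idempotents $1_\lambda$. Those of degree $1$ give the \emph{Chevalley generators}, which are bar-invariant. Let $\U_p\subseteq\Sc_p$ be the subalgebra generated by these two families.

\subsection{Stabilization}
We use the following two results.

\smallskip
(S1) \cite[Section 3]{FL}, \cite[Chapter 9]{FLLLW}. The free $\Q(v)[u^{\pm1}]$-module $\cK$ on symbols $[A]$, $A\in\Xi$, is an algebra such that
\[
\pi_p:\cK\to\Sc_p,\qquad u\mapsto v^{-p},\quad [A]\mapsto[A]_p,
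\]
is a surjective homomorphism whenever $d_p\ge1$. Here $[A]_p=0$ if $A+pI$ has a negative entry. There is a unitriangular bar involution on $\cK$, inverting $v$ and $u$, such that for each $x$ we have $\pi_p(\bar x)=\overline{\pi_p(x)}$ for large $p$. The summand of $\Kc$ of rank $d$ is $\cK/(u-1)$, and its integral form is the $\Z[v^{\pm1}]$-span of the $[A]$. Each $\Sc_p$ is finitely generated.

\smallskip
(S2) \cite[Chapters 5 and 6]{FLLLW}. The $\{A\}_p$ with $A$ aperiodic form a basis of $\U_p$. For aperiodic $A$ there is a linear combination $b_A\in\cK$ of monomials in the Chevalley generators, with coefficients in $\Q(v)$, such that $\pi_p(b_A)=\{A\}_p$ for all large $p$. These $b_A$ form the canonical basis of $\U$.

\subsection{Cells in Schur algebras}
Let $W$ be the affine Weyl group of $\Sp_{2d_p}$, and let $H$ be its Hecke algebra, with the Kazhdan--Lusztig basis $C_w$ having positive structure constants. A weight $\lambda$ of $\Sc_p$ defines a finite parabolic subgroup $W_\lambda$ with longest element $w_\lambda$. A matrix $A$ defines a double coset for $W_{\ro(A)}$ and $W_{\co(A)}$, with longest element $w_A$. Put $G=\SO_{2d_p+1}(\C)$, and let $V$ be its vector representation.

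\smallskip
(C1) \cite{Lu89}, \cite{Be09}; see also \cite{Ch24}. The two-sided cells of $W$ correspond to the nilpotent orbits of $G$, compatibly with the closure order. On the cell of $e$, the $a$-function equals the dimension of the Springer fiber of $e$. This cell meets a maximal finite parabolic subgroup. If it contains the two-sided cell of a special representation $E$ of such a subgroup, then the $j$-induction of $E$ to the finite Weyl group is the Springer representation of $e$ with trivial local system.

\smallskip
(C2) \cite{CLW}, building on \cite{Lu87}. The two-sided cells of $\Sc_p$ are the nonempty preimages of those of $W$ under $A\mapsto w_A$. The left cells are obtained by fixing $\co(A)$ and the left cell of $w_A$. Put $a(A)=a(w_A)$. For $A,B,C$ in a two-sided cell $\bc$ we have
\[
\deg h_{A,B}^C\le a(\bc)-\ell(w_{\co(A)}).
\]
The coefficients in this degree are those of Lusztig's ring $J_e$ for $W$. They define a ring $J(\bc)$ with basis $t_A$. We have $t_At_{B^t}\neq0$ if and only if $A$ and $B$ lie in the same left cell. Each left cell has one distinguished element $D$. The $t_D$ are orthogonal idempotents with sum $1$, and $t_D$ occurs in $t_{A^t}t_A$ for every $A$ in the left cell of $D$. The map
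\[
\phi:\Sc_p\to J(\bc)\otimes\Q(v),\qquad \{A\}_p\mapsto\sum_{C,D\in\bc,\ D\text{ distinguished}}h_{A,D}^C\,t_C
\]
is a homomorphism. For $B\in\bc$, the terms of $x\{B\}_p$ in $\bc$ are given by $\phi(x)t_B$. There is a similar homomorphism $\phi:H\to J_e[v^{\pm1}]$.

\smallskip
(C3) \cite{Be04, BO04}. Let $F$ be the reductive centralizer of $e$. There is a finite $F$-set $\widehat Y$, with a central extension of each stabilizer by $\C^\times$, and an isomorphism of based rings $J_e\cong K_F(\widehat Y\times\widehat Y)$. The right side is the convolution ring of equivariant vector bundles twisted by these extensions, with the irreducible bundles as basis. The orbits in $\widehat Y$ correspond to left cells.

For a representation $M$ of $G$, let $Z_M$ be the Bernstein central element of $H$. It is the class of a central sheaf, convolution with which is exact \cite{Ga01}. Thus, if $Z_MC_x=\sum_y c_y(v)C_y$, then $c_y(-v)\in\N[v^{\pm1}]$. For $x$ in the cell of $e$, the sum of the $c_y(-1)t_y$ over this cell is the class of $M|_F\otimes t_x$.

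\smallskip
For a weight $\lambda$, let $Y_\lambda\subseteq\widehat Y$ be the union of the orbits whose left cells have all simple reflections of $W_\lambda$ as descents. Put $Y=\bigsqcup_\lambda Y_\lambda$. By (C2) and (C3),
\[
J(\bc)\cong K_F(Y\times Y).
\]
The \emph{support} of $A\in\bc$ is the orbit in $Y\times Y$ that supports its bundle.

The $Z_M$ also act centrally on $\Sc_p$. The element $Z_{\wedge^kV}$ is supported on elements below the translations having $k$ coordinates $\pm1$ and the others $0$. Therefore
\begin{equation}\label{eq:Zdeg}
\text{every matrix occurring in }Z_{\wedge^kV}1_\lambda\text{ has degree at most }kn.
\end{equation}

\section{The generic stabilization algebra}\label{sec:gen}

In this section we identify the parts of bounded degree of all large Schur algebras with a single algebra over $\Q(v)$.

\subsection{A dimension estimate}

\begin{lem}\label{lem:plus}
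The submodule $\cK_+=\bigoplus_A\Q(v)[u]\,[A]$ is a subalgebra of $\cK$.
\end{lem}

\begin{proof}
It suffices to show that the coefficient of $[C]_p$ in $[A]_p[B]_p$ has degree in $v$ bounded above. Fix $(L,L')$ in position $C+pI$. We count the $L''$ such that $(L,L'')$ and $(L'',L')$ have positions $A+pI$ and $B+pI$. Put
\[
x_i=\dim\frac{L_i+L'_i+L''_i}{L_i+L'_i},\qquad x_i^*=\dim\frac{L_i\cap L'_i}{L_i\cap L'_i\cap L''_i}.
\]
Duality gives $x_i^*=x_{-i-1}$. With $\rho(X,X')=\dim (X+X')/(X\cap X')$, we have
\begin{align*}
&\rho(L_i,L''_i)+\rho(L''_i,L'_i)-\rho(L_i,L'_i)\\
&\qquad=2x_i+2\dim\frac{(L_i+L''_i)\cap(L'_i+L''_i)}{L''_i}\ \ge\ 2x_i+2x_i^*.
\end{align*}
Summing over a period gives
\begin{equation}\label{eq:x}
2\sum_{i=1}^n x_i\le\delta(A)+\delta(B)-\delta(C).
\end{equation}

The spaces $M_i=(L_i+L''_i)/L_i$ have bounded dimension. They form a periodic family, stable under the maps $\mathbb V/L_i\to\mathbb V/L_{i+1}$, which act nilpotently on it. Consider the subfamily $M_i\cap((L_i+L'_i)/L_i)$. It lies in fixed spaces of bounded dimension, so it has $q^{O(1)}$ choices. We obtain $M$ from it in $\sum_{i=1}^n x_i$ steps. Each step adjoins the translates of one vector of some $\mathbb V/L_i$ whose image in $\mathbb V/L_{i+1}$ is already present. There are at most $q^{p+O(1)}$ such vectors.

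Finally, $M$ determines every $L_i+L''_i$, and by duality every $L_i\cap L''_i$. This leaves $q^{O(1)}$ choices for $L''$. All implied constants are independent of $p$ and $q$. By \eqref{eq:x}, the counting polynomial has degree in $v$ at most $p(\delta(A)+\delta(B)-\delta(C))+O(1)$. Now apply \eqref{eq:d}.
\end{proof}

\begin{prop}\label{prop:rigid}
The algebra $\cK_+$ has a bar-invariant basis
\[
m_A\in[A]+\sum_{B<A}\Q(v)[u]\,[B].
\]
The $\Q(v)$-span of this basis is a subalgebra. It contains every bar-invariant element of $\cK_+$, and it maps isomorphically onto $\cK/(u-1)$.
\end{prop}

\begin{proof}
Suppose that $m_B$ is defined for $B<A$. Then $\overline{[A]}-[A]=\sum_{B<A}c_Bm_B$ with $\bar c_B=-c_B$. Let $c'_B$ be the sum of the terms of $c_B$ of positive degree in $u$ and half its constant term. Then $c_B=c'_B-\overline{c'_B}$, so $m_A=[A]+\sum c'_Bm_B$ is bar-invariant. A bar-invariant element of $\Q(v)[u]$ lies in $\Q(v)$. Hence every bar-invariant element of $\cK_+$, and in particular every $m_Am_B$, lies in the $\Q(v)$-span of the basis.
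\end{proof}

We identify $\K$ with this span. It contains $\U$, and $\pi_p(\K)=\Sc_p$. Moreover, $\pi_p$ is injective on any given finite-dimensional subspace of $\K$ once $p$ is large.

\subsection{The first periodic element}
For $k\ge1$, let $P_k$ be the matrix with entries $1$ where $|i-j|=k$, entries $-2$ on the diagonal, and zeros elsewhere. Adding $P_k$ preserves the weights and raises the degree by $kn$. For a weight $\mu$, put $P=\mathrm{diag}(\mu)+P_1$. Among the matrices with both weights $\mu$ and degree at most $n$, this is the only one that is not aperiodic.

\begin{lem}\label{lem:f}
There is $f_\mu\in\K$ such that, for large $p$, $\pi_p(f_\mu)$ is an $\N[v^{\pm1}]$-combination of canonical basis elements in which $\{P\}_p$ occurs.
\end{lem}

\begin{proof}
Fix $L$ of weight $\mu$. For $0\le i\le r$, choose $M_i$ with $L_i\subset M_i\subseteq L_{i+1}$ and $\dim M_i/L_i=1$. Put $M_{-1}=L_{-1}$, and choose $L'_i$ of codimension one in $M_i$ and containing $M_{i-1}$. In a symplectic space, lines are isotropic and hyperplanes are coisotropic. So $L'_0,\dots,L'_r$ extend to a chain $L'$ of weight $\mu$.

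These choices form a tower of projective bundles, which maps birationally onto the closure of the position $P+pI$. By the decomposition theorem, $v^{-d_{P+pI}}$ times the function counting the fibers is a bar-invariant $\N[v^{\pm1}]$-combination of canonical basis elements, and $\{P\}_p$ occurs in it.

Let $L'$ be in the image, in position $B+pI$, and put $T=\{i\in[0,r]:L'_i=L_i\}$. Then $\delta(B)=n-2|T|$. The fiber over $L'$ is the product, over $i\in T$, of the projective spaces of $(L_{i+1}\cap L'_{i+1})/L_i$. By \eqref{eq:d}, the coefficient of $[B]_p$ is
\[
v^{c-2p|T|}\prod_{i\in T}\frac{v^{2(p+c_i)}-1}{v^2-1},
\]
where $c$ and the $c_i$ are independent of $p$. This is a polynomial in $v^{-p}$. So our function comes from a bar-invariant element of $\cK_+$, which lies in $\K$ by Proposition~\ref{prop:rigid}.
\end{proof}

\section{Cells in the algebra $\Uc$}\label{sec:U}

\subsection{The statement}\label{sec:statement}
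Consider a two-sided cell of $\U$ and a weight $\mu$. Take the largest degree of the structure constants $h_{A,B}^C$ with $A,B,C$ in the cell and $\co(A)=\mu$. We shall see that it is finite. The coefficients in these degrees are the structure constants of the \emph{asymptotic ring} of the cell.

For $\nu\in\cP$ and large $p$, put
\[
\nu[p]=\nu\cup(n^m),\qquad m=(2d_p+1-|\nu|)/n.
\]
The integer $m$ is even, and every nilpotent orbit of $G$ with Jordan blocks of size at most $n$ has this form. Let $\bc_{\nu,p}$ be the set of matrices $A$ for $\Sc_p$ with $w_A$ in the cell of $\nu[p]$.

\begin{thm}\label{thm:U}
For each aperiodic $A$ there is $\nu(A)\in\cP$ such that $A\in\bc_{\nu(A),p}$ for all large $p$. The map $A\mapsto\nu(A)$ is surjective, and its fibers are the two-sided cells of $\U$. The asymptotic ring $J_\nu(\U)$ of the fiber over $\nu$ is isomorphic, as a based ring, to $K_{F_\nu}(Y_\nu\times Y_\nu)$ for a finite centrally extended $F_\nu$-set $Y_\nu$. The left cells in this fiber correspond to the orbits in $Y_\nu$.
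\end{thm}

The proof occupies the rest of this section.

\subsection{Toward a proof I: nilpotent orbits}
Let $c_1\ge\dots\ge c_n$ be the column lengths of $\nu[p]$, and let $o$ be its number of odd parts. Its centralizer has dimension $(\sum c_i^2-o)/2$. With $N_p=np^2/4+pd-rp/2$, it follows from (C1) that the $a$-value of its cell is $N_p+a_\nu$. Also $\ell(w_\lambda)=N_p+\ell_\lambda$. Here
\begin{equation}\label{eq:a}
4a_\nu=\sum_{i=1}^n(c_i-p)^2-o-2d,\qquad 4\ell_\lambda=\sum_{i=1}^n\lambda_i^2-2\sum_{i=1}^r\lambda_i.
\end{equation}
Both numbers are independent of $p$. Since $o\le c_1-c_n$, only finitely many $\nu$ have $a_\nu$ below a given bound. The same holds for $\lambda$ and $\ell_\lambda$. The weights of the elements of $\bc_{\nu,p}$ satisfy $\ell_\lambda\le a_\nu$, so they lie in a finite set independent of $p$.

We recall some standard facts on the Weyl group $B_k$; see \cite[Chapters 11 and 13]{Ca85}. Its irreducible representations are indexed by bipartitions $(\alpha;\beta)$, with sign representation $(\emptyset;1^k)$. The special ones satisfy $\alpha_{i+1}\le\beta_i\le\alpha_i+1$. The $j$-induction of
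\[
E=(\alpha;\beta)\boxtimes(\alpha';\beta')
\]
from $B_k\times B_{d_p-k}$ is $(\alpha+\alpha';\beta+\beta')$. If an orbit of $G$ has largest block $e_1$, the first component of its Springer bipartition has largest part $\lfloor(e_1-1)/2\rfloor$. Passing from $\nu[p]$ to $\nu[p+2]$ inserts a part $r$ in the first component and a part $r+2$ in the second.

Fix $0\le j\le r$. The positions with $L_j=L'_j$ and $\dim L_j/L_j^\#=2k$ span a subalgebra $\Sc_p^{j,k}$. It is a tensor product of two Schur algebras of finite type $C$, attached to the parabolic subgroup $B_k\times B_{d_p-k}$. It is split semisimple and is generated by the idempotents and Chevalley generators in it \cite{BKLW}. Its simple modules are the nonzero modules $M(E)$, where $M(E)$ has weight spaces of dimension $\dim\mathrm{Hom}_{W_\lambda}(\mathrm{sgn},E)$. The module $M(E)$ belongs to the two-sided cell given by the family of $E$.

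Record a chain with $\dim L_i/L_{i-1}=l_i$ by the monomial $x_0^{l_0/2}x_1^{l_1}\cdots x_r^{l_r}x_{r+1}^{l_{r+1}/2}$. By the Pieri rule, the character of $M(E)$ is the product of Schur polynomials
\begin{equation}\label{eq:char}
\begin{split}
&s_{\alpha^t}(x_1,\dots,x_j)\,s_{\beta^t}(x_0,\dots,x_j)\\
&\qquad\cdot s_{\alpha'^t}(x_{j+1},\dots,x_r)\,s_{\beta'^t}(x_{j+1},\dots,x_{r+1}).
\end{split}
\end{equation}
For special $E$, this is nonzero exactly when $\alpha_1\le j$ and $\alpha'_1\le r-j$.

A nonzero character \eqref{eq:char} determines $E$. Indeed, its degree in $x_0$ is $\beta^t_1$. The ratio of its highest and lowest coefficients in $x_0$ is $s_{(\beta^t_2,\dots,\beta^t_{j+1})}/s_{(\beta^t_1,\dots,\beta^t_j)}$, whose leading monomial gives the differences $\beta^t_i-\beta^t_{i+1}$. This determines $\beta$, and similarly $\beta'$, and hence $\alpha$ and $\alpha'$.

\begin{lem}\label{lem:finite}
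Let $A$ be aperiodic. For large $p$ we have $A\in\bc_{\nu,p}$, where $\nu$ lies in a finite subset of $\cP$ independent of $p$.
\end{lem}

\begin{proof}
Put $\lambda=\ro(A)$. The idempotent $1_\lambda$ lies in some $\Sc_p^{j,k}$, and the special representation $E$ of its cell has $M(E)\ne0$. Thus $\alpha_1+\alpha'_1\le r$, so the orbit of $w_\lambda$ has blocks of size at most $n$. The orbit of $w_A$ lies in its closure, so it is some $\nu[p]$. By (C2), a structure constant of $\{A^t\}_p\{A\}_p$ has degree $a_\nu-\ell_\lambda$. By (S2), this degree is bounded.
\end{proof}

\begin{lem}\label{lem:exist}
For each $\nu\in\cP$ there is an aperiodic $A_\nu$ which lies in $\bc_{\nu,p}$ for all large $p$.
\end{lem}

\begin{proof}
We first claim that, for any constant $c$, the matrices of $\Sc_p^{j,k}$ with $a$-value at most $N_p+c$ lie in a finite set independent of $p$ and $k$. They index a basis of a quotient algebra $Q$, whose weights satisfy $\ell_\lambda\le c$. Let $M(E)$ be a simple $Q$-module. The largest and smallest exponents of each variable in \eqref{eq:char} show that all entries of the four transposed partitions are $p/2+O(1)$. So the number of simple $Q$-modules and their dimensions are bounded, and hence so is $\dim Q$. The monomials of length at most $\dim Q$ span $Q$. Every basis element of $Q$ occurs in one of them, and so has degree at most $\dim Q$. This proves the claim.

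Fix a large $p_0$. By (C1), the cell of $\nu[p_0]$ contains the cell of a special representation $E$ of some $B_k\times B_{d_{p_0}-k}$. We have $\alpha_1+\alpha'_1\le r$. Choose $j$ with $\alpha_1\le j$ and $\alpha'_1\le r-j$. For $p\ge p_0$, define $E_p$ by inserting $(p-p_0)/2$ copies of the parts $j$, $j+1$, $r-j$, $r-j+1$ in $\alpha,\beta,\alpha',\beta'$ respectively. Then $E_p$ is special, and its $j$-induction is the Springer representation of $\nu[p]$. The character of $M(E_p)$ is that of $M(E)$ with every $l_i$ raised by $p-p_0$. Let $X_p\subseteq\bc_{\nu,p}$ be the two-sided cell of $M(E_p)$ in the corresponding algebra $\Sc_p^{j,k_p}$.

By the claim, $X_p$ equals a fixed finite set $X$ of aperiodic matrices for infinitely many $p$. The two-sided cells of $\Sc_p^{j,k_p}$ are the strongly connected components of the graph of left and right multiplication by its Chevalley generators. By (S2), this graph is eventually independent of $p$ on any fixed finite set. So for every large $p$, the set $X$ lies in one cell $X'_p$. By Lemma~\ref{lem:finite} and the claim, the sets $X'_p$ lie in a fixed finite set. Hence $X'_p=X$ for all large $p$.

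The action of the generators on the module with basis $X$ is now independent of $p$. For every large $p$, this module therefore has a simple constituent with the character of $M(E_p)$. Since characters determine labels, $X=X_p$. Take any $A_\nu\in X$.
\end{proof}

\subsection{Toward a proof II: the symplectic factor}
For the orbit $\nu[p]$ we have
\[
F=F_\nu\times\Sp_m,\qquad V|_F=V_\nu\oplus(\C^m)^{\oplus n},
\]
where $V_\nu$ is a faithful self-dual representation of $F_\nu$. The group $\Sp_m$ is connected, semisimple and simply connected. So it acts trivially on $Y$, and the central extensions split uniquely over it. Therefore
\begin{equation}\label{eq:split}
J(\bc_{\nu,p})\cong K_{F_\nu}(Y\times Y)\otimes R(\Sp_m).
\end{equation}
Each element of $\bc_{\nu,p}$ thus has a \emph{symplectic label} $\kappa$, a partition with at most $m/2$ parts.

\begin{lem}\label{lem:Y}
For fixed $\nu$, the cardinality of $Y$ is bounded.
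\end{lem}

\begin{proof}
Let a bundle act on $\C[\widehat Y]$ by its matrix of ranks. The image of $\C\otimes J_e$ is the commutant of $F/F^\circ$, so this module has length at most $|F_\nu/F_\nu^\circ|$. Pull it back by $\phi$ at $v=\sqrt q$. Then $|Y_\lambda|$ is the dimension of its space of vectors fixed by the parahoric subgroup of weight $\lambda$.

Each simple $\C\otimes J_e$-module pulls back to a submodule of a standard module with nilpotent parameter $e$. This is \cite[Theorem 4.2]{Lu89}, restricted from the extended affine Hecke algebra. Every semisimple element of $F$ is conjugate into the product of $F_\nu$ and a maximal torus of $\Sp_m$. So, by the induction theorem \cite[Section 6]{KL87}, it suffices to bound the parahoric fixed vectors in a representation induced from
\[
\mathrm{St}_1\boxtimes\dots\boxtimes\mathrm{St}_{m/2}\boxtimes\sigma
\quad\text{on}\quad \GL_n^{m/2}\times\Sp_{|\nu|-1}.
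\]
Here the $\mathrm{St}_i$ are unramified twists of the Steinberg representation, and the dimension of the Iwahori-fixed space of $\sigma$ is bounded in terms of $\nu$.

We apply the Mackey formula. An orbit of the parabolic subgroup on chains is determined by the types of the $n$-step chains induced on the factors of the Levi subgroup. The Steinberg representation has a fixed vector only for a complete chain, and then the fixed space is a line. A complete $n$-step chain for $\GL_n$ has all steps of dimension one. So the orbits that contribute correspond to the weights for $\Sp_{|\nu|-1}$, and each contributes a fixed space of $\sigma$. The total dimension is bounded.
\end{proof}

\begin{lem}\label{lem:label}
For fixed $\nu$ and large $p$, every aperiodic element of $\bc_{\nu,p}$ has empty symplectic label.
\end{lem}

\begin{proof}
Let $\mathbb K$ be the fraction field of $\C\otimes R(\Sp_m)$. Taking ranks in the first factor of \eqref{eq:split} makes $\mathbb K[Y]$ a $J(\bc_{\nu,p})$-module. Through $\phi$, the algebra $\Sc_p$ acts on $\mathbb K(v)[Y]$.

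The idempotents $1_\lambda$ act by matrices with entries $0$ and $1$. The algebra $\U_p$ is generated by them and by $n$ sums of Chevalley generators. So all traces of elements of $\U_p$ lie in a field of transcendence degree at most $n|Y|^2$ over $\C(v)$. For $A\in\bc_{\nu,p}$, (C2) gives
\[
v^{\ell_{\co(A)}-a_\nu}\,\tr\,\phi(\{A\}_p)=\tr\, t_A+O(v^{-1}).
\]
Elements with algebraically independent residues at $v=\infty$ are algebraically independent over $\C(v)$. Hence the traces $\tr\,t_A$, for aperiodic $A$, generate a field of transcendence degree at most $n|Y|^2$ over $\C$.

Suppose that an aperiodic $A$ has nonempty label. By (S2), every constituent of a product of aperiodic elements is aperiodic. The product $t_At_{A^t}$ has a constituent with nonempty label, supported on the diagonal of an orbit $O\subseteq Y$. Convolution of bundles on this diagonal is the tensor product. So the labels of the aperiodic elements supported there are closed under taking constituents of tensor products. They therefore include all irreducible representations of $\Sp_m/\{\pm1\}$. The trace of such an element is a positive multiple of the character of its label. This gives $m/2\le n|Y|^2$, which contradicts Lemma~\ref{lem:Y} for large $p$.
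\end{proof}

For $A\in\bc_{\nu,p}$ with empty label, let $A\otimes\kappa$ be the element with the same first factor in \eqref{eq:split} and with label $\kappa$. This notation depends on $p$. Put $Z_\kappa=\prod_iZ_{\wedge^{\kappa_i}V}$.

\begin{prop}\label{prop:count}
Fix weights $\lambda,\mu$ and an integer $N$. Let $\Xi_N$ be the set of matrices with these weights and degree at most $N$. Let $\Pi_N$ be the set of pairs $(A,\kappa)$, with $A\in\Xi_N$ aperiodic and $\kappa$ a partition, such that $\delta(A)+n|\kappa|\le N$. For large $p$ the following hold.
\begin{enumerate}
\item The map $(A,\kappa)\mapsto A\otimes\kappa$ is a bijection $\Pi_N\to\Xi_N$, and $A\otimes\kappa$ occurs in $\{A\}_pZ_V^{|\kappa|}$.
\item The elements $\{A\}_pZ_\kappa$, for $(A,\kappa)\in\Pi_N$, form a basis of the span of the $\{B\}_p$, $B\in\Xi_N$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:finite} and~\ref{lem:label}, the elements $A\otimes\kappa$ are defined and distinct for large $p$. The representation $\kappa$ occurs in $(\C^m)^{\otimes|\kappa|}$. So $A\otimes\kappa$ occurs in $\{A\}_pZ_V^{|\kappa|}$ by (C3), and it lies in $\Xi_N$ by \eqref{eq:Zdeg}. On the other hand, $(A,\kappa)\mapsto A+\sum_iP_{\kappa_i}$ is a bijection $\Pi_N\to\Xi_N$, as for the cyclic quiver \cite{Sch00}. The two finite sets have the same size, and (1) follows.

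For (2), it suffices by \eqref{eq:Zdeg} to prove linear independence at $v=-1$. Suppose there is a relation. Among the matrices $A$ in it, choose one with least $a$-value, and take the terms lying in its cell. Only the matrices $A$ in this cell contribute. By (C3), we get a relation among the elements
\[
t_A\otimes\bigotimes_i\wedge^{\kappa_i}\bigl(V_\nu\oplus(\C^m)^{\oplus n}\bigr).
\]
Filter $R(\Sp_m)$ by the size of partitions. In degrees at most $m/2$, the associated graded ring is the ring of symmetric functions. The leading term of the displayed element is $t_A\otimes\theta(e_\kappa)$, where $e_\kappa$ is a product of elementary symmetric functions and $\theta$ multiplies each power sum $p_k$ by $n$. Since $\theta$ is an algebra automorphism over $\Q$, these leading terms are linearly independent.
\end{proof}

\begin{cor}\label{cor:gen}
Whenever $d_p\ge1$, the algebra $\Sc_p$ is generated by $\U_p$ and the elements $Z_M$.
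\end{cor}

\begin{proof}
Choose $N$ so that $\Sc_p$ is generated by the $\pi_p(m_B)$, where $\delta(B)\le N$ and $B$ has weights in the finite set of weights of $\Sc_p$. Let $p'$ be large. For each such weight $\mu$ and each $\kappa$ with $n|\kappa|\le N$, let $z_{\kappa,\mu}\in1_\mu\K1_\mu$ be the element of degree at most $N$ with $\pi_{p'}(z_{\kappa,\mu})=Z_\kappa1_\mu$.

We may assume that $\pi_{p'}$ is injective in degrees at most $2N$ for these weights. Then, for $B$ as above with weights $\lambda,\mu$, we have
\[
z_{\kappa,\lambda}m_B=m_Bz_{\kappa,\mu},\qquad m_B\in\sum_\kappa\U z_{\kappa,\mu}.
\]
The second assertion is Proposition~\ref{prop:count}(2). Applying $\pi_p$, we see that the elements $\sum_\mu\pi_p(z_{\kappa,\mu})$ are central and, together with $\U_p$, generate $\Sc_p$.

Over $\Q(v)$, the $Z_M$ span the center $\mathcal Z$ of $H$, which is an integrally closed domain. The algebra $\Sc_p$ is the endomorphism ring of a finitely generated projective $H$-module. So it is finite and torsion-free over $\mathcal Z$, and it becomes central simple over the fraction field. Its center is therefore $\mathcal Z$.
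\end{proof}

\subsection{Step 1 of the proof: the cells}

\begin{prop}\label{prop:exhaust}
For each $\nu\in\cP$ there is $N$ such that the following hold for large $p$.
\begin{enumerate}
\item Every orbit in $Y\times Y$ is the support of an aperiodic element of $\bc_{\nu,p}$ of degree at most $N$.
\item An element of $\bc_{\nu,p}$ is aperiodic if and only if its symplectic label is empty. Each such element occurs in a product, in $J(\bc_{\nu,p})$, of aperiodic elements of degree at most $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Every $B\in\bc_{\nu,p}$ occurs in an element of $\Sc_p\{A_\nu\}_p\Sc_p$. By Corollary~\ref{cor:gen}, it occurs in some $Z_M\{B'\}_p$, where $B'$ occurs in $x\{A_\nu\}_px'$ for monomials $x,x'$ in the Chevalley generators. Then $B'\in\bc_{\nu,p}$, and $B'$ has the same support as $B$ by (C3).

The supports of the elements $\phi(g)$, for Chevalley generators $g$, define a directed graph on $Y$. By (C2) and positivity, multiplying by a monomial on the left or on the right moves the corresponding coordinate of a support along paths of this graph, without cancellation. Any path can be shortened to length less than $|Y|$. So we may take $x$ and $x'$ of length less than $|Y|$ and still find a constituent with the same support. By Lemma~\ref{lem:Y}, this proves (1), say with the bound $N_0$.

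By (1), each distinguished $D$ occurs in $t_{A^t}t_A$ for an aperiodic $A$ of degree at most $N_0$. So $D$ is aperiodic, of degree at most $2N_0$. The constituents of $V_\nu\otimes t_D$ have empty label, and they have degree at most $2N_0+n$ by (C3) and \eqref{eq:Zdeg}. By Proposition~\ref{prop:count}(1), they are aperiodic.

Since $V_\nu$ is faithful and self-dual, any irreducible $F_\nu$-bundle occurs in $V_\nu^{\otimes k}\otimes\cE$ for some $k$, where $\cE$ is any given irreducible bundle with the same support. Together with (1) and Lemma~\ref{lem:label}, this proves (2) with $N=2N_0+n$.
\end{proof}

Let $A$ be aperiodic. By Lemma~\ref{lem:finite}, there is $\nu$ such that $A\in\bc_{\nu,p}$ for infinitely many $p$. Take such a $p$, large, and put $B=A_\nu$. By Proposition~\ref{prop:exhaust}, there is an aperiodic $X$ of degree at most $N$ in the left cell of $A$, with $X^t$ in the left cell of $B$. By (C2), $t_A$ occurs in $t_At_{X^t}t_{B^t}t_Bt_X$. The matrix $X$ ranges over a fixed finite set. So, by (S2), $b_A$ occurs in $b_Ab_{X^t}b_{B^t}b_Bb_X$.

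The same holds with $A$ and $B$ exchanged. Thus they lie in one two-sided cell of $\U$, and hence in one cell of $\Sc_p$ for all large $p$. This proves that $\nu(A)$ exists and that the fibers of $A\mapsto\nu(A)$ are the two-sided cells. Surjectivity is Lemma~\ref{lem:exist}.

By (C2) and \eqref{eq:a}, the degrees in the definition of $J_\nu(\U)$ are $a_\nu-\ell_\mu$. So any product in $J_\nu(\U)$ agrees with the product in $J(\bc_{\nu,p})$ for large $p$. If $t_At_{B^t}\ne0$, then $t_A$ occurs in $t_At_{B^t}t_B$, and symmetrically. It follows that $A$ and $B$ lie in the same left cell of $\U$ exactly when $t_At_{B^t}\neq0$. The assertion on left cells will therefore follow from the description of $J_\nu(\U)$.

\subsection{Step 2 of the proof: the asymptotic ring}
Fix $\nu$, and take $N$ from Proposition~\ref{prop:exhaust}. Let $\mathcal G$ be the finite set of aperiodic $A$ with $\nu(A)=\nu$ and $\delta(A)\le N$. It is closed under transposition. We must show that the bundles attached to $\mathcal G$ can be kept in a finite set as $p$ grows. Fix a maximal torus $T$ of $F_\nu$.

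\begin{lem}\label{lem:cycle}
Let $\cE^1,\cE^2,\cE^3$ be the bundles of $A_1,A_2,A_3\in\mathcal G$, and let $y_1,y_2,y_3\in Y$. Then the weights of $T$ on $\cE^1_{y_1y_2}\otimes\cE^2_{y_2y_3}\otimes\cE^3_{y_3y_1}$ are bounded.
\end{lem}

\begin{proof}
Fix a cocharacter $\eta$ of $T$. Let $c$ be the sum of its positive weights on $V$, which is independent of $p$. Lift $\eta$ to each of the central extensions. Sending a bundle $\cE$ to the matrix $(\tr(\eta(z),\cE_{yy'}))$ defines an action of $J_e$ on $\C(z)[\widehat Y]$. Composing with $\phi$ at $v=1$, we obtain a representation of $W$.

By (C3), $Z_{\wedge^kV}$ acts diagonally, by Laurent polynomials in $z$ of degree at most $c$. Extend the degree function to an algebraic closure of $\C(z)$. Let $(s_1,\dots,s_{d_p})$ be a joint eigenvalue of the coordinate translations. The corresponding eigenvalue of $Z_{\wedge^kV}$ is the $k$-th elementary symmetric function of $1,s_1^{\pm1},\dots,s_{d_p}^{\pm1}$. Taking for $k$ the number of $i$ with $\deg s_i\neq0$, we get
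\[
\sum_i|\deg s_i|\le c.
\]
Suppose that the translation part of $w\in W$ has coordinates of absolute value at most $b$. Some power $w^k$ is a translation with coordinates of absolute value at most $kb$. So the eigenvalues of $w$, and hence its trace, have degree at most $bc$.

We may assume that the tensor product in the lemma is nonzero. At $v=1$, the product $C_{w_{A_1}}C_{w_{A_2}}C_{w_{A_3}}$ is then supported on double cosets of degree at most $3N$. For their elements we can take $b=3N+1$. So the trace of this product has degree at most $(3N+1)c$. By positivity, it dominates the trace of $t_{w_{A_1}}t_{w_{A_2}}t_{w_{A_3}}$ coefficientwise. The latter dominates the character of $\eta$ on our tensor product. Finally, let $\pm\eta$ run through a basis of the cocharacter lattice.
\end{proof}

The stabilizers of points of $Y$ contain $F_\nu^\circ$, and each has finitely many classes of algebraic central extensions by $\C^\times$. By Lemma~\ref{lem:Y}, any sequence $p\to\infty$ has a subsequence on which $Y$ is a fixed centrally extended $F_\nu$-set $Y_\nu$. Reduce each extension, equivariantly, to an extension by a finite cyclic group. The Lie algebra of $F_\nu$ then acts on the fibers of all bundles.

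Let $\Omega(y,y')\subset X^*(T)_\Q$ be the set of weights on the fibers at $(y,y')$ of the bundles of $\mathcal G$. It is nonempty by Proposition~\ref{prop:exhaust}, and $\Omega(y',y)=-\Omega(y,y')$. It is invariant under the Weyl group, so its barycenter lies in $X^*(F_\nu^\circ)_\Q$. Let $\omega(y)$ be the average of these barycenters over $y'$. Averaging Lemma~\ref{lem:cycle} over the third point shows that
\[
\Omega(y,y')-\omega(y)+\omega(y')
\]
is bounded.

The function $\omega$ is equivariant. The characters of the stabilizer of $y$ restrict to a full lattice in the subspace of $X^*(F_\nu^\circ)_\Q$ fixed by that stabilizer. So we can choose characters $\chi_y$, equivariantly, at bounded distance from $\omega(y)$. Twisting the fiber at $(y,y')$ by $\chi_y^{-1}\chi_{y'}$ is an automorphism of the based ring $K_{F_\nu}(Y_\nu\times Y_\nu)$. After this twist, the bundles of $\mathcal G$ have bounded weights, so they lie in a finite set. Pass to a subsequence on which they are constant.

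By Proposition~\ref{prop:exhaust}(2), every irreducible bundle occurs in a product of these fixed bundles. For large $p$ in the subsequence, it is therefore attached to one of the finitely many matrices occurring in the corresponding product in $J_\nu(\U)$. By a diagonal argument, we may assume that this matrix is eventually constant for every irreducible bundle. We obtain an injective homomorphism of based rings
\[
\iota:K_{F_\nu}(Y_\nu\times Y_\nu)\longrightarrow J_\nu(\U).
\]

To see that $\iota$ is surjective, let $A$ be any aperiodic matrix with $\nu(A)=\nu$. The proof of Lemma~\ref{lem:cycle} applies equally with $A_1=A$ and $A_2,A_3\in\mathcal G$, after enlarging the degree bound. Since the bundles of $\mathcal G$ are fixed and cover all supports, the bundle of $A$ has bounded weights. So it equals one bundle $\cE$ for infinitely many $p$ in our subsequence, and then $\iota(\cE)=t_A$. This completes the proof of Theorem~\ref{thm:U}.

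\section{A positive basis for the algebra $\Kc$}\label{sec:K}

In this section we extend the canonical basis of $\U$ to $\K$. The main input is Proposition~\ref{prop:count}, which bounds the intersection cohomology attached to periodic matrices.

\subsection{The basis}

\begin{thm}\label{thm:pos}
For every $A\in\Xi$ there is a unique $b_A\in\K$ such that $\pi_p(b_A)=\{A\}_p$ for sufficiently divisible $p$. These elements form a bar-invariant basis of the integral form of $\K=\cK/(u-1)$. Its structure constants lie in $\N[v^{\pm1}]$, and each product $b_Ab_B$ has the same expansion as $\{A\}_p\{B\}_p$ for sufficiently divisible $p$.
\end{thm}

\begin{proof}
Fix $A$ and put $\mu=\co(A)$. Write $\{A\}_p=\sum_{C\le A}Q_{C,p}(v)[C]_p$.

\smallskip
\emph{The coefficient of each power of $v$ in $Q_{C,p}$ is bounded.} Let $g$ be the sum of $f_\mu$ and all $b_X$, where $X$ is aperiodic with both weights $\mu$ and $\delta(X)\le n$. Put
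\[
x=\sum_{A'}b_{A'}\,g^{\delta(A)}\in\K,
\]
where $A'$ runs over the aperiodic matrices with the weights of $A$ and $\delta(A')\le\delta(A)$. For large $p$, Lemma~\ref{lem:f} shows that $\pi_p(g)$ is a positive combination containing $1_\mu$ and every constituent of $Z_V1_\mu$. By Proposition~\ref{prop:count}(1), $\pi_p(x)$ is then a bar-invariant positive combination of canonical basis elements containing $\{A\}_p$.

Consequently, for some $k\ge0$, the standard coefficients of $\pi_p(x)$ dominate those of $v^k\{A\}_p$. Since $x\in\cK_+$, the standard coefficients of $\pi_p(x)$ have degree bounded above, and the coefficient of each power of $v$ in them is eventually constant. So $k$ is bounded, and the assertion follows.

\smallskip
\emph{The elements $\{A\}_p$ come from finitely many elements of $\K$.} For large $p$, there is a unique $\beta_p=\sum_{B\le A}c_{B,p}m_B\in\K$ with $\pi_p(\beta_p)=\{A\}_p$. The matrix expressing the $[C]$ in terms of the $m_B$ has entries in $\Q(v)[u]$. Hence the $c_{B,p}$ have a common denominator and degree bounded above. They are also bar-invariant. So all $\beta_p$ lie in one finite-dimensional $\Q$-subspace $\mathcal V\subset\K$.

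Expand an element of $\mathcal V$ in the standard basis, set $u=0$, and expand the result in powers of $v^{-1}$. This map is injective by unitriangularity, so finitely many of the coefficients separate the points of $\mathcal V$. For large $p$, these coefficients are unchanged on $\mathcal V$ if we set $u=v^{-p}$ instead. On $\beta_p$ they are therefore bounded nonnegative integers. Thus $\beta_p$ takes finitely many values.

\smallskip
\emph{The sequence $\beta_p$ is eventually periodic.} Let
\[
\beta=[A]+\sum_{C<A}G_C(v,u)[C]
\]
be a value taken infinitely often. It is bar-invariant, and each $G_C(v,v^{-p})$ has negative degree for large $p$. By the characterization of $\{A\}_p$, for large $p$ we have $\beta_p=\beta$ exactly when all $G_C(v,v^{-p})$ lie in $\Q[v^{\pm1}]$.

The possible poles in $\C^\times$ lie in a fixed finite set. The coefficients of the polar parts are exponential polynomials in $p$. By the Skolem--Mahler--Lech theorem, their common zeros in $2\Z$ form the union of a finite set and finitely many full residue classes. Hence $\beta_p$ is eventually periodic. We let $b_A$ be its value for sufficiently divisible $p$. The residue class in question contains $0$, so the standard coefficients of $b_A$ satisfy $G_C(v,1)\in\Q[v^{\pm1}]$.

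\smallskip
\emph{Integrality.} Write $G_C=G'/D$, with $G'\in\Q[v^{\pm1},u]$ and $D\in\Z[v]$ primitive. For sufficiently divisible $p$, the polynomial $G'(v,v^{-p})=DQ_{C,p}$ has integer coefficients. Hence so does $G'$. Gauss's lemma now gives $G_C(v,1)\in\Z[v^{\pm1}]$. By unitriangularity, the $b_A$ form a basis of the integral form.

Uniqueness and the assertion on products follow because $\pi_p$ is eventually injective on each finite-dimensional subspace of $\K$.
\end{proof}

\subsection{Categorification}
We use ultraproducts, in the manner of Deligne's construction of categories in complex rank \cite{De07}.

\begin{cor}\label{cor:cat}
There is a graded $\C$-linear $2$-category whose split Grothendieck ring is the integral form of $\K$, and whose indecomposable $1$-morphisms have classes $v^kb_A$.
\end{cor}

\begin{proof}
Let $\mathcal C_p$ be the $2$-category whose objects are the weights of $\Sc_p$ and whose $1$-morphisms are the finite sums of shifts of the equivariant complexes $\mathrm{IC}_{A+pI}$ with complex coefficients, composed by convolution. Form the ultraproduct of the $\mathcal C_p$ along a nonprincipal ultrafilter on $\{2!,3!,\dots\}$. It is linear over an ultrapower of $\C$, which is isomorphic to $\C$ as a field.

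Keep the constant sequences of weights, and the $1$-morphisms isomorphic to finite sums of shifts of the sequences $I_A=(\mathrm{IC}_{A+pI})_p$. By Theorem~\ref{thm:pos}, these are closed under composition, with multiplicities given by the structure constants of $(b_A)$. The space $\mathrm{Hom}(I_A,I_B[k])$ vanishes for $k<0$ and has dimension $\delta_{A,B}$ for $k=0$. So the $I_A[k]$ are pairwise nonisomorphic and have local endomorphism rings. The corollary follows.
\end{proof}

\subsection{Cells}
We define cells and asymptotic rings of $\K$ using the basis $(b_A)$, as in Section~\ref{sec:statement}. The ring $R(\Sp_\infty)$ has a basis indexed by all partitions. Its structure constants are the tensor product multiplicities of $\Sp_m$ for large $m$, that is, the Newell--Littlewood numbers.

\begin{thm}\label{thm:K}
Each two-sided cell of $\K$ contains exactly one two-sided cell of $\U$. The asymptotic ring of the cell attached to $\nu\in\cP$ is isomorphic, as a based ring, to
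\[
J_\nu(\U)\otimes R(\Sp_\infty)\cong K_{F_\nu}(Y_\nu\times Y_\nu)\otimes R(\Sp_\infty).
\]
\end{thm}

\begin{proof}
Proposition~\ref{prop:count}(1) gives bijections between fixed finite sets. By a diagonal argument, there is a subsequence of $2!,3!,\dots$ along which every $A\otimes\kappa$ is eventually constant. In the limit, $(A,\kappa)\mapsto A\otimes\kappa$ is a bijection from the pairs of an aperiodic matrix and a partition onto $\Xi$. We take $p$ large in this subsequence.

The elements $B=A\otimes\kappa$ and $A$ have the same support, so they lie in one left cell of $\Sc_p$. Hence $t_B$ occurs in $t_Bt_{A^t}t_A$, and $t_A$ occurs in $t_At_{B^t}t_B$. By Theorem~\ref{thm:pos}, they lie in one left cell of $\K$. So every two-sided cell of $\K$ meets $\U$. Two aperiodic matrices in one two-sided cell of $\K$ lie in one cell of $\Sc_p$ for sufficiently divisible $p$, so they have the same $\nu$. This proves the first assertion.

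By (C2), \eqref{eq:a} and Theorem~\ref{thm:pos}, each product in the asymptotic ring agrees with the product in $J(\bc_{\nu,p})$ for large $p$ in the subsequence. By \eqref{eq:split}, the multiplicity of $C\otimes\kappa''$ in the product of $A\otimes\kappa$ and $A'\otimes\kappa'$ is the multiplicity of $t_C$ in $t_At_{A'}$ times that of $\kappa''$ in the representation $\kappa\otimes\kappa'$ of $\Sp_m$. Letting $p\to\infty$ gives the first description of the ring, and Theorem~\ref{thm:U} gives the second.
\end{proof}

\end{document}
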